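\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Ent}{{\mathrm H}}
\newcommand{\Inf}{{\mathrm I}}
\newcommand{\eps}{{\varepsilon}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Logarithmic asymptotics of the number of nodal types of spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the non-singular nodal sets of spherical harmonics of degree $d$ on $S^2$ up to homeomorphisms of the sphere. We prove that there are $d^{(2+o(1))d}$ types, and that the number of connected components of the space of non-singular harmonics has the same growth.
\end{abstract}

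\section{Introduction}
\footnotetext[1]{2020 {\it Mathematics Subject Classification}: Primary 14P25. Secondary 33C55, 58J50, 60G15.}
\footnotetext[2]{{\it Key words and phrases}: spherical harmonics, nodal sets, Hilbert's sixteenth problem, discriminant, entropy.}

Spherical harmonics of degree $d$, that is, real homogeneous harmonic polynomials of degree $d$ in three variables, form a vector space $\cH_d$ of dimension $D=2d+1$. A harmonic is \emph{non-singular} if $0$ is a regular value of its restriction to $S^2$. Its nodal set is then a union of disjoint circles, and Hilbert's sixteenth problem for harmonics asks how these circles can be arranged. Denote by $T_d$ the number of arrangements that occur, up to homeomorphisms of $S^2$, and by $R_d\ge T_d$ the number of connected components of the set of non-singular harmonics.

For arbitrary real plane curves of degree $d$, Orevkov and Kharlamov \cite{OK} showed that the logarithm of the number of arrangements has order $d^2$. For harmonics, Eremenko, Jakobson and Nadirashvili \cite{EJN} realized in degree $d$ every centrally symmetric arrangement of $d$ circles, which gives $\log T_d\ge cd$. Warren's bound \cite{W}, applied to the discriminant, gives $\log R_d\le 4d\log d+O(d)$. To our knowledge these were the best available bounds, and it was not known whether $T_d$ grows faster than exponentially.

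Here we prove that both $\log T_d$ and $\log R_d$ are equivalent to $2d\log d$. For the upper bound we estimate the degree of a complex gradient map. For the lower bound we perturb a harmonic whose nodal set is a grid, and show that the arrangement of ovals retains almost all the information contained in the signs of the perturbation at the crossings.

Perturbations of grids go back to Stern and Lewy (see \cite{BH,CH,EJN,L}). The use of gradient maps to study hypersurface complements is familiar from \cite{DP}, and the partial fractions used below from \cite{BV}. We also borrow linear reconstruction from signs \cite{PV} and the decomposition of information along a chain of Gaussian noises \cite{GSV}. For elementary properties of entropy we refer to \cite{CT}.

\section{Combinatorial bound}\label{comb}

Let $\theta$ and $\varphi$ be the colatitude and the longitude. We write $P_d$ for the Legendre polynomial and $P_d^j(\theta)$ for the associated Legendre function of $\cos\theta$, taken positive for small $\theta>0$. Assume that $d$ is large, and put
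$$q=\lceil\log^4d\rceil,\quad n=q^2,\quad r=\lfloor d/n^3\rfloor,\quad m=n^2r,\quad k=3m+r .$$
Let $k'$ be the largest integer not exceeding $d$ and congruent to $k$ modulo $2m$.

The nodal set of $Y=P_d^m(\theta)\sin m\varphi$ consists of the parallels $\theta_1<\dots<\theta_{d-m}$ and the meridians $\varphi=\pi j/m$, $j\in\Z/2m$. Their intersection points $(i,j)$ are called \emph{nodes}, and the components of $\{Y\ne0\}$ are called \emph{faces}. Suppose that $G\in\cH_d$ vanishes at no node and at neither pole. Then $Y+tG$ is non-singular for small $t>0$. Near a node or a pole its nodal set is a level curve of $Y/G$, so the faces on which $Y$ has the sign of $G$ become joined there.

Consider
$$F=P_d^k(\theta)\sin k\varphi+\tau P_d^{k'}(\theta)\sin k'\varphi ,$$
where $\tau>0$ is so small that $\tau|P_d^{k'}(\theta_i)|<|P_d^k(\theta_i)|$ whenever $P_d^k(\theta_i)\neq0$. The sign of $F$ at $(i,j)$ is $(-1)^{i+j}a_ib_j$, where
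$$a_i=(-1)^i\sign\bigl(P_d^k(\theta_i)+\tau P_d^{k'}(\theta_i)\bigr),\qquad b_j=\sign\sin(\pi j/n^2).$$
Thus $F$ joins the two faces lying in the directions $\pm(1,1)$ from $(i,j)$ if $a_ib_j=1$, and those lying in the directions $\pm(1,-1)$ if $a_ib_j=-1$. A node with $a_ib_j=0$ is called \emph{free}. The $2r$ meridians with $b_j=0$ are called \emph{mirrors}.

Any distribution of signs at the free nodes and the poles completes these rules and produces a system of disjoint circles, called \emph{ovals}. Fix a base point inside a face adjacent to the north pole. The \emph{interior} of an oval is the side not containing the base point. The \emph{shape} of an oval is the rooted tree formed, under inclusion, by this oval and the ovals in its interior.

If $g\in\cH_d$ vanishes at no free node and at neither pole, denote by $\Theta(g)$ the rooted forest of ovals produced by the signs of $g$, up to isomorphism. It describes the nodal set of $Y+t(F+t'g)$ for $0<t\ll t'\ll1$. By Courant's theorem there are at most $d^2+1$ nodal domains in which to place the base point. Hence, for a Gaussian random $g$, the entropy of $\Theta(g)$ satisfies
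\begin{equation}\label{entropy}
\Ent(\Theta(g))\le\log T_d+\log(d^2+1).
\end{equation}

We now describe the sequence $a_i$. Fix a small $\eta>0$; the estimates in this paragraph are uniform for $\sin\theta\ge\eta/2$. The function $u_j=\sqrt{\sin\theta}\,P_d^j(\theta)$ satisfies
$$u_j''+Q_ju_j=0,\qquad Q_j=(d+\tfrac12)^2-\frac{j^2-1/4}{\sin^2\theta}.$$
For $j=m,k$, write $\sqrt{Q_j}\,u_j=U_j\sin\psi_j$ and $u_j'=U_j\cos\psi_j$ with $U_j>0$. Then
$$\psi_j'=\sqrt{Q_j}+\frac{Q_j'}{4Q_j}\sin2\psi_j,\qquad (\log U_j)'=\frac{Q_j'}{2Q_j}\sin^2\psi_j,\qquad \frac{Q_j'}{Q_j}=O(n^{-2}).$$
Therefore $U_m$ is constant up to a factor $1+o(1)$, and
\begin{equation}\label{spacing}
\theta_{i+1}-\theta_i=\frac\pi d\bigl(1+O(n^{-2})\bigr),\qquad (\psi_m-\psi_k)'=\frac{(4+o(1))\,d}{n^2\sin^2\theta}.
\end{equation}

Up to a common sign, $a_i=\sign\sin(\psi_m-\psi_k)(\theta_i)$ whenever this sine is non-zero. The Legendre equation shows that $P_d^{k'}$ increases from the north pole as long as $d(d+1)\sin^2\theta\le k'^2$. So its zeros in $(0,\pi)$ lie within $o(1)$ of the equator. Together with (\ref{spacing}), this has two consequences.
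\begin{itemize}
\item There are $o(d/n^2)$ indices with $a_i=0$, and hence $o(rd)$ free nodes outside the mirrors.
\item In the \emph{zone} $\eta\le\theta\le\pi/2-\eta$, the sequence $a_i$ consists of \emph{blocks} of constant sign, of length $(\frac14+o(1))n^2\sin^2\theta$.
\end{itemize}

Take a mirror $j_0$ and two consecutive blocks of the zone. Suppose that they meet between $i_0$ and $i_0+1$ and that $a_{i_0+1}b_{j_0+1}=-1$; this holds for every second pair of consecutive blocks. Let $L<n^2$ be the length of the shorter block. The $2L$ nodes
$$(i_0+1-\ell,\,j_0),\quad (i_0+\ell,\,j_0),\qquad \ell=1,\dots,L,$$
form a \emph{cell}, and $\ell$ is called their \emph{position}. A node of a cell is \emph{central} if $n<\ell\le L-n$.

\begin{lemma}\label{cover}
All but $(C\eta+o(1))rd$ free nodes are central nodes or their antipodes. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
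Since $Q_m\le(d+\frac12)^2$, consecutive parallels are at distance at least $\pi/(d+\frac12)$. So $O(\eta d)$ parallels lie outside the zone and its antipode. Inside the zone, consecutive blocks have lengths of order $n^2$ whose ratio tends to $1$. Hence all but $o(d)$ nodes of each mirror in the zone are central.
\end{proof}

Given a distribution of signs, read the positions of a cell in increasing order. Write the letter $+$ if both nodes of a position are positive, the letter $-$ if both are negative, and nothing otherwise. The result is the \emph{word} of the cell. Let $e_1,\dots,e_s$ be the lengths of its \emph{runs}, that is, of its maximal constant subwords.

Denote by $[e_1]$ a root with $e_1$ leaves. Denote by $[e_1,\dots,e_i]$ a root with $e_i$ children, one of which is the root of $[e_1,\dots,e_{i-1}]$, the others being leaves. This tree determines the sequence $e_1,\dots,e_i$.

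\begin{lemma}\label{word}
Each letter of the word gives rise to an oval. For $1\le i<s$, the oval of the first letter of the run $i+1$ has shape $[e_1,\dots,e_i]$.
\end{lemma}

\begin{proof}
Give level $0$ to the two faces adjacent to the edge between the nodes of position $1$. The level of any other nearby face is the number of parallels and meridians, the mirror excluded, which separate it from these two.

At the nodes with $|i-i_0-\frac12|<L$ and $0<|j-j_0|\le L$ we have
$$a_ib_j=-\sign(i-i_0-\tfrac12)\,\sign(j-j_0),$$
so the two faces of equal level are joined there. Consequently, for $0\le\ell\le L$ the faces of level $\ell$ form two strips $\Sigma_\ell^+$ and $\Sigma_\ell^-$, one positive and one negative, on opposite sides of the mirror. A node of position $\ell$ and sign $\pm$ joins $\Sigma^\pm_{\ell-1}$ to $\Sigma^\pm_\ell$. The strips of level less than $L$ have no other connections.

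Suppose that position $\ell$ gives the letter $+$; the other case is symmetric. Let $\ell'$ be the position of the preceding letter $+$, or $0$ if there is none. The strips $\Sigma^-_{\ell'},\dots,\Sigma^-_{\ell-1}$ form an entire component of the complement of the ovals. We assign its outer boundary to the letter.

This component has one hole for each letter $-$ between $\ell'$ and $\ell$, since such a letter joins two of its strips twice. The hole is bounded by the oval assigned to that letter. So the oval of the first letter of a run immediately encloses exactly the ovals of the preceding run, and all the other assigned ovals are empty.
\end{proof}

A cell is \emph{regular} if its first $n$ positions give a word with more than $q$ runs, and so do its last $n$ positions. The \emph{tag} of a regular cell is the tree $[e_1,\dots,e_q]$, and its \emph{label} is the tree $[e_1,\dots,e_{s-1}]$. The tag depends only on the first $n$ positions, and the label determines the tag.

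Denote by $N(\lambda)$ the number of ovals of shape $\lambda$ on the whole sphere. A \emph{flip} is a change of sign at one free node. It modifies the ovals by a surgery on two arcs in a small disc.

\begin{lemma}\label{flip}
Let $\lambda_1,\lambda_2,\dots$ be labels with pairwise distinct tags.
\begin{enumerate}
\item[(i)] A flip at a central node of a regular cell with label $\lambda_i$ decreases $N(\lambda_i)$ by $1$ and preserves $N(\lambda_j)$ for $j\ne i$.
\item[(ii)] An arbitrary surgery on two arcs changes at most six of the numbers $N(\lambda_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $O$ be the oval of the first letter of the last run; its shape is $\lambda_i$. Let $\ell$ be the position of the preceding letter. The two strips joined twice at $\ell$ form an annulus inside $O$ which surrounds all faces of level at most $\ell-2$. By regularity, it surrounds all the central nodes. So the flip takes place inside $O$ and leaves the curve $O$ in place.

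The flip preserves the tag and inserts or deletes one letter. Thus the old and the new words are, in some order, $xz$ and $xyz$, where $y$ is a letter, $x$ is non-empty and $z$ has at least two runs. If the first run of $z$ has length $e$, these words differ at one of their first $|x|+e+1$ letters. In both words the last run starts no earlier than at letter $|x|+e+1$. Hence neither of the two sequences defining the old and the new labels is an initial part of the other.

The only ovals affected are $O$, those inside $O$, and those surrounding $O$. Before the flip exactly one of them has shape $\lambda_i$, and after the flip none has. At both moments, each of them of height at least $q$ is or encloses an oval whose shape is the tag of $\lambda_i$. So none of them has shape $\lambda_j$ with $j\ne i$.

(ii) Two ovals with shapes in the list cannot be nested: they would have the same tag, and so the same shape. An affected oval either meets the disc of the surgery or surrounds it. There are at most two ovals of the first kind, and those of the second kind are nested. So at most three affected ovals have shapes in the list before the surgery, and at most three after it.
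\end{proof}

By central symmetry, Lemma \ref{flip} applies to the antipodes of cells as well.

\section{Logarithmic asymptotics}

\subsection{Main theorem}

\begin{theorem}\label{main}
As $d\to\infty$,
$$(2-o(1))\,d\log d\ \le\ \log T_d\ \le\ \log R_d\ \le\ 2d\log d+O(d).$$
In particular,
$$\lim_{d\to\infty}\frac{\log T_d}{d\log d}=\lim_{d\to\infty}\frac{\log R_d}{d\log d}=2 .$$
\end{theorem}

The upper bound is proved in Section \ref{upper}. For the lower bound, equip $\cH_d$ with the norm $|g|^2=D\int g^2\,d\sigma$, where $\sigma$ is the invariant probability measure on $S^2$. Then $g(p)=\langle g,v_p\rangle$ for unit vectors $v_p$. For points $p,p'$ at distance $\gamma$,
\begin{equation}\label{bernstein}
\rho_{pp'}:=\langle v_p,v_{p'}\rangle=P_d(\cos\gamma),\qquad |\rho_{pp'}|\le\sqrt{\frac2{\pi d\sin\gamma}}
\end{equation}
(see \cite[Theorem 7.3.3]{Sz}). In view of (\ref{entropy}), we have to show that a standard Gaussian vector $g\in\cH_d$ satisfies
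\begin{equation}\label{goal}
\Ent(\Theta(g))\ge(1-o(1))\,D\log d .
\end{equation}
This is done in Sections \ref{recognition}--\ref{lower}, where a small $\eps>0$ is fixed.

\subsection{Upper bound}\label{upper}

\begin{lemma}\label{product}
Let $V$ be a finite-dimensional space of rational functions on a product $X_1\times X_2\times X_3$ of complex vector spaces. Assume that, for each $i$, the restriction of $V$ to a generic translate of $X_i$ has dimension at most $b$. Then $\dim V\le b^3$.
\end{lemma}

\begin{proof}
Choose generic points $x_1,\dots,x_b\in X_1$. For generic $y\in X_2\times X_3$, evaluation at the points $(x_i,y)$ is injective on the restriction of $V$ to $X_1\times\{y\}$. So an element of $V$ is determined by its restrictions to the $b$ spaces $\{x_i\}\times X_2\times X_3$. The same argument bounds the dimension of the restriction of $V$ to each of them by $b^2$.
\end{proof}

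The complex harmonics of a given degree have no base point in $\C P^2$. Indeed, a non-empty $SO(3,\C)$-invariant closed set contains the conic $x^2+y^2+z^2=0$, and $(x+iy)^d$ does not vanish on this conic. By Bertini's theorem, the discriminant $\Delta(f)=\Res(f_x,f_y,f_z)$ is not identically zero on $\cH_d$. Therefore $R_d$ is at most the number of components of $\cH_d\setminus\{\Delta=0\}$.

For any $f_0\in\cH_d$, the function $\log|\Delta(f)|-\frac12|f-f_0|^2$ has a maximum on each of these components. At a maximum, $\mu(f)=f_0$, where $\mu(f)=f-\nabla\log\Delta(f)$. Thus the rational self-map $\mu$ of $\cH_d\otimes\C$ is dominant. Taking $f_0$ generic, we obtain $R_d\le\nu$, where $\nu$ is the degree of $\mu$.

Embed $\cH_d\otimes\C$ in $X=(\cH_{d-1}\otimes\C)^3$ by $f\mapsto(f_x,f_y,f_z)$. Choose linear coordinates $(w,\zeta)\in\C^D\times\C^{4d-4}$ on $X$ such that the image is $\{\zeta=0\}$ and $w$ restricts to orthonormal coordinates on $\cH_d$. Then $\mu$ extends to $\widetilde\mu=w-\partial_w\log\Res$. Let $\phi_1,\dots,\phi_\nu\in\C[w]$ be a basis of $\C(w)$ over $\C(\mu)$, and let $V_s$ be the span of the functions
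$$\phi_i\,\widetilde\mu^{\,\alpha}\zeta^\beta,\qquad 1\le i\le\nu,\quad |\alpha|\le s,\quad|\beta|\le ds .$$
They are linearly independent, as one sees from the terms of lowest order in $\zeta$. Hence, for fixed $d$ and $s\to\infty$,
\begin{equation}\label{dimlow}
\dim V_s=(1+o(1))\,\frac{\nu\,d^{4d-4}}{D!\,(4d-4)!}\,s^{6d-3}.
\end{equation}

Restrict $V_s$ to a generic translate of one factor of $X$. The two fixed curves meet transversally in $(d-1)^2$ points, which locally depend holomorphically on these curves. The resultant is proportional to the product of the linear forms $l_j$ given by evaluation at these points. Therefore each first partial derivative of $\log\Res$, in any direction of $X$, restricts to a constant plus a sum of fractions with affine numerators and denominators $l_j$. So the restriction of $V_s$ lies in the span of the fractions
$$\frac{\phi}{\prod_j l_j^{\,c_j}},\qquad \sum_j c_j\le s,\qquad\deg\phi\le A=(d+1)s+O(1).$$

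We may assume that the forms occurring in a denominator are linearly independent. Indeed, given a relation $l_{j_0}=\sum_{j>j_0}t_jl_j$ among them, multiply the fraction by $1=\sum t_jl_j/l_{j_0}$. This preserves $\sum c_j$ and increases $(c_j)$ lexicographically, so the process terminates.

For a set of $i$ independent forms, complete them to a coordinate system. Modulo fractions with fewer distinct factors in the denominator, we may take $\phi$ to be a monomial in the other $2d-1-i$ coordinates. The dimension of the restriction is thus at most
$$\sum_{i=0}^{2d-1}\binom{(d-1)^2}{i}\binom si\binom{A+2d-1-i}{2d-1-i}.$$
As $s\to\infty$, this does not exceed
$$(1+o(1))\,s^{2d-1}\sum_{i=0}^{2d-1}\frac{d^{2i}}{i!^2}\cdot\frac{(d+1)^{2d-1-i}}{(2d-1-i)!}\ \le\ (1+o(1))\,e^{3d+1}s^{2d-1}.$$
Lemma \ref{product} and (\ref{dimlow}) now give
$$R_d\le\nu\le4^{4d}e^{9d+3}\,(2d+1)!\,.$$
This proves the upper bound in Theorem \ref{main}.

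\subsection{Recognition of flips}\label{recognition}

Let $h,h'$ be independent standard Gaussian vectors in $\cH_d$, and put
\begin{equation}\label{pair}
g=ah+\delta h',\qquad 0<\delta\le d^{-\eps},\qquad a=\sqrt{1-\delta^2}.
\end{equation}
Let $x_p=1$ if $g(p)$ and $h(p)$ have opposite signs, and $x_p=0$ otherwise. The probability that $x_p=1$ is $\pi^{-1}\arcsin\delta\le\delta$.

In this section, words, tags and labels refer to the signs of $h$. A regular cell is called \emph{marked} if no other regular cell has the same tag.

\begin{lemma}\label{marked}
Fix $\eta$. Let $p$ be a central node of a cell $A$. Conditionally on $h(p)=t$, the cell $A$ is marked with probability $1-o(1)$, uniformly in $A$, $p$ and $|t|\le1$.
\end{lemma}

\begin{proof}
We first show that any set of at most $6n+1$ nodes of the zone, lying on at most two mirrors, has Gram matrix $(\rho_{pp'})\ge\frac13\,\mathrm{Id}$.

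In the expansion of $P_d(\cos\gamma)$ as a sum of multiples of $\cos(d-2j)\gamma$, $0\le j\le d$, the coefficients are $4^{-d}\binom{2j}j\binom{2d-2j}{d-j}\ge\frac1{2d}$ (see \cite[\S4.9]{Sz}). Hence the kernel
$$P_d(\cos\gamma)-\frac12\cdot\frac{\sin(d+1)\gamma}{(d+1)\sin\gamma}$$
is positive semidefinite on a meridian. By (\ref{spacing}), the last fraction is $O(n^{-2})$ for two distinct nodes of one mirror. Nodes of distinct mirrors are at a distance between $cn^3/d$ and $\pi-2\eta$, so $\rho_{pp'}=O(n^{-3/2})$ for them. The claim follows.

Let $B$ be another cell. Apply the claim to $p$, to the nodes of the first $n$ positions of $B$, and to the $4n$ nodes of the first $n$ and last $n$ positions of $A$. We can then write the values of $h$ at these $4n$ nodes as $\frac12\xi+\omega$. Here $\xi$ is a standard Gaussian vector independent of the jointly Gaussian collection formed by $\omega$, $h(p)$ and the chosen values on $B$.

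Let $J$ be the set of the first $q$, the first $n$, or the last $n$ positions of $A$. Given $h(p)=t$, the $2|J|$ corresponding coordinates of $\omega$ have means and variances bounded by $1$ in absolute value. By (\ref{bernstein}), their covariance matrix has norm $O(\sqrt{|J|})$. By Gaussian concentration, the sum of their squares is at most $100|J|$ outside an event of probability $O(e^{-c\sqrt q})$. In that case, at least half of the positions in $J$ have both coordinates of $\omega$ in $[-20,20]$. Call such positions \emph{open}.

Condition on such an $\omega$ and on the values on $B$. The positions of $A$ under consideration are now independent, and each open position gives each of the two letters with probability at least an absolute constant $c_0>0$.

Split the open positions among the first $n$ into consecutive pairs. Each pair gives two different letters with probability at least $c_0^2$. So these positions give more than $q=\sqrt n$ runs outside an event of probability $O(e^{-cn})$. The same holds for the last $n$ positions.

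If $A$ and $B$ are regular and have the same tag, then the first $q$ letters of the word of $A$ form one of two prescribed sequences. Reveal the first $q$ positions in order. Each open one contradicts a given sequence with probability at least $c_0$. So this event has probability at most $2(1-c_0)^{q/2}$.

There are fewer than $d^2$ cells $B$, and $\sqrt q\ge\log^2d$. Summing over $B$ proves the lemma.
\end{proof}

\begin{lemma}\label{decode}
Uniformly in $\delta\in(0,d^{-\eps}]$,
$$\sum_p\Ent\bigl(x_p\mid h,\Theta(g)\bigr)=o(\delta rd),$$
where $p$ runs over the nodes of the mirrors.
\end{lemma}

\begin{proof}
Fix $\eta$. We define a guess $\widehat x_p$ depending only on $h$ and $\Theta(g)$. For each marked cell, with label $\lambda$, compare the numbers $N(\lambda)$ in $\Theta(h)$ and in $\Theta(g)$. If the second is smaller, put $\widehat x_p=\widehat x_{-p}=1$ for the node $p$ of the cell at which $|h|$ is minimal. At all other nodes put $\widehat x_p=0$.

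Among the flips leading from the signs of $h$ to those of $g$, call a flip \emph{good} if
\begin{itemize}
\item it occurs at a central node of a marked cell,
\item it is the only flip in this cell, and
\item its node minimizes $|h|$ in the cell.
\end{itemize}
The antipodes of these flips are also called good. Let $b$ be the number of the remaining flips. A change of sign at a pole amounts to $m-1$ surgeries on two arcs, and we count it as $m-1$ flips.

Perform the good flips first. By Lemma \ref{flip}(i), at this moment our rule detects exactly the good flips. By Lemma \ref{flip}(ii), each further surgery changes its outcome in at most six cells and their antipodes. Hence
$$\sum_p|\widehat x_p-x_p|\le13\,b .$$

We estimate $\E b$. The poles contribute $O(\delta m)=o(\delta rd)$. The nodes excluded in Lemma \ref{cover} contribute at most $(C\eta+o(1))\delta rd$. By Lemma \ref{marked} and the independence of $h$ and $h'$, the central nodes of non-marked cells contribute $o(\delta rd)$; note that a flip with $|h(p)|>1$ has probability $o(\delta)$.

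Finally, a flip at $p$ implies $|h(p)|\le2\delta|h'(p)|$. For another node $p'$ of the same cell, the pair $(h(p),h(p'))$ has bounded density. So the probability that $p$ flips while $p'$ either flips or satisfies $|h(p')|\le|h(p)|$ is $O(\delta^2)$. These events contribute $O(\delta^2n^2rd)=o(\delta rd)$. Altogether, the error probabilities $\pi_p=\Pr(\widehat x_p\ne x_p)$ satisfy
$$\sum_p\pi_p\le(13C\eta+o(1))\,\delta rd .$$

The entropy of an event of probability $u$ is at most $2\sqrt u$. Fix $t>0$. The event $|h(p)|\le t\delta$ has probability at most $t\delta$, so it contributes at most $2\sqrt{t\delta\pi_p}$ to $\Ent(x_p\mid h,\Theta(g))$. On its complement we use
$$\Pr(x_p=1\mid h)\le\exp\bigl(-h(p)^2/4\delta^2\bigr)$$
and get a contribution $O(\delta e^{-t})$. By the Cauchy--Schwarz inequality, the sum in the lemma is at most
$$C'\bigl(\sqrt{t\eta}+e^{-t}+o(1)\bigr)\,\delta rd$$
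with an absolute constant $C'$. This sum depends on neither $t$ nor $\eta$. It remains to let $\eta\to0$ and then $t\to\infty$.
\end{proof}

\subsection{Sampling on the mirrors}\label{sampling}

Let $\cP$ be the set of nodes of the mirrors with $\sin\theta\ge\eps/10$, and put $M=|\cP|$. Then $rd\le M\le2rd$. Define a symmetric operator $S$ on $\cH_d$ by
$$Sg=\frac DM\sum_{p\in\cP}g(p)\,v_p .$$

\begin{lemma}\label{frame}
There is $\kappa=\kappa(\eps)>0$ such that, for large $d$, at least $(1-2\eps)D$ eigenvalues of $S$ are greater than or equal to $\kappa$.
\end{lemma}

\begin{proof}
Let $V\subset\cH_d$ consist of the real combinations of $P_d^{|j|}(\theta)e^{ij\varphi}$ with $|j|\ge\eps d$ and $r\nmid j$. For large $d$ we have $\dim V\ge(1-2\eps)D$. By the minimax principle, it is enough to show that $\langle Sg,g\rangle\ge\kappa|g|^2$ on $V$.

Take $g\in V$ with $\int g^2d\sigma=1$. Put $x=\cos\theta$ and
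$$\Phi(x)=\frac1{2r\sin^2\theta}\sum_{\alpha=1}^{2r}g(\theta,\pi\alpha/r)^2 .$$
This is a combination of the functions $P_d^{|j|}P_d^{|j'|}/(1-x^2)$ with $j\equiv j'\pmod{2r}$. Since $|j|,|j'|>m$ have the same parity, $\Phi=(1-x^2)^m\Phi_0$ for a polynomial $\Phi_0$ of degree at most $2(d-m)-2$.

The terms with $|j|\ne|j'|$ have zero integral over $[-1,1]$, by the orthogonality of associated Legendre functions of different orders. The case $j'=-j$ does not occur, since $r\nmid j$. Hence
$$\int_{-1}^1\Phi\,dx=2\int\frac{g^2}{\sin^2\theta}\,d\sigma\ge2 .$$

The points $\cos\theta_i$ are the $d-m$ nodes of the Gauss quadrature for the weight $(1-x^2)^m$. Write its Christoffel numbers as $w_i\sin^{2m}\theta_i$. Then
\begin{equation}\label{gauss}
\sum_iw_i\,\Phi(\cos\theta_i)\ge2,\qquad \sum_iw_i\sin^{2m}\theta_i=\int_{-1}^1(1-x^2)^mdx=O(m^{-1/2}).
\end{equation}
By the formula for the Christoffel numbers \cite[\S15.3]{Sz}, $w_i$ is proportional to $\sin\theta_i/u_m'(\theta_i)^2=\sin\theta_i/U_m(\theta_i)^2$. So $w_i=(1+o(1))\,w\sin\theta_i$ for $\sin\theta_i\ge\eps/10$, with $w$ independent of $i$. There are at least $cd\,m^{-1/2}$ indices with $|\cos\theta_i|\le m^{-1/2}$, so the second relation in (\ref{gauss}) gives $w=O(1/d)$.

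It remains to discard the polar caps. The derivatives of $P_d$ attain their maximal modulus on $[-1,1]$ at $1$. So the function $P_d^j(\theta)e^{ij\varphi}$, normalized in $L^2(\sigma)$, has modulus at most
$$\sqrt D\,\frac{(d\sin\theta)^j}{j!}\le\sqrt D\,\Bigl(\frac{e\sin\theta}\eps\Bigr)^j\qquad\text{for } j\ge\eps d .$$
As $m=o(d)$, it follows that $\Phi_0=o(1)$ uniformly for $\sin\theta<\eps/10$. Thus the corresponding indices contribute $o(1)$ to the first sum in (\ref{gauss}). We obtain
$$1\le\frac{C(\eps)}{rd}\sum_{p\in\cP}g(p)^2,$$
as required.
\end{proof}

\begin{lemma}\label{linear}
Let $g,h$ be as in {\rm(\ref{pair})}, and put $y_p=\sign g(p)-\sign h(p)$. Let $\cP'$ be a random subset of $\cP$, independent of $g$ and $h$, which contains each node independently with probability $\beta\in(0,1]$. Then
$$Z=\sqrt{\frac\pi2}\;\frac D{\beta M}\sum_{p\in\cP'}y_pv_p$$
satisfies $\E|Z-S(g-h)|^2=O(\delta D^2/\beta M)$.
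\end{lemma}

\begin{proof}
Since $\E y_p^2\le4\delta$, the random choice of $\cP'$ contributes $O(\delta D^2/\beta M)$ to the mean square error. So we may assume that $\beta=1$.

Put $z_p=y_p-\sqrt{2/\pi}\,(g(p)-h(p))$ and $\chi(u)=\arcsin u-u$. The signs of two standard normal variables with correlation $\rho$ have covariance $\frac2\pi\arcsin\rho$. Therefore
$$\E z_pz_{p'}=\frac4\pi\bigl(\chi(\rho_{pp'})-\chi(a\rho_{pp'})\bigr).$$
This is $O(\delta)$ for $p'=\pm p$.

The set $\cP$ is centrally symmetric, and its points are at distance at least $3.1/d$ from each other. So (\ref{bernstein}) gives $|\rho_{pp'}|\le\frac12$ for $p'\ne\pm p$, and also $\sum_{p'}\rho_{pp'}^4=O(\log d)$. For $p'\neq\pm p$ we thus have $\E z_pz_{p'}=O(\delta^2|\rho_{pp'}|^3)$. Hence
$$\E\Bigl|\sum_{p\in\cP}z_pv_p\Bigr|^2=\sum_{p,p'}\rho_{pp'}\,\E z_pz_{p'}=O(\delta M+\delta^2M\log d)=O(\delta M).$$
Multiplying by $\frac\pi2(D/M)^2$ proves the lemma.
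\end{proof}

\subsection{Lower bound}\label{lower}

Fix a large number $\Lambda$, and put
$$J=\Bigl\lfloor\frac{(1-2\eps)\log d}{\log\Lambda}\Bigr\rfloor,\qquad \delta_j=d^{-\eps}\Lambda^{-j},\qquad \alpha_j=\sqrt{1-\delta_j^2},\qquad 0\le j\le J .$$
Then $\delta_j\ge d^{-1+\eps}$. Let $g,g_J,g_{J-1},\dots,g_0$ be a Markov chain of standard Gaussian vectors, each obtained from the preceding one by scaling and adding independent isotropic Gaussian noise, such that $g_j$ has correlation $\alpha_j$ with $g$. Write $\Theta=\Theta(g)$. By the Markov property and the chain rule for mutual information,
\begin{equation}\label{chain}
\Ent(\Theta)\ge \Inf(\Theta;g_J)-\Inf(\Theta;g_0)=\sum_{j=0}^{J-1}\Inf(\Theta;g_{j+1}\mid g_j).
\end{equation}

Fix $j$. The pair $g$, $h=g_j$ has the form (\ref{pair}) with $\delta=\delta_j$. Take $\cP'$ as in Lemma \ref{linear}, independent of the chain, with
$$\beta=\frac{KD}{\delta M},$$
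where the constant $K=K(\eps,\Lambda)$ is chosen below. For large $d$ we have $\beta\le1$. Put $X=(x_p)_{p\in\cP'}$. By Lemma \ref{decode},
$$\Ent(X\mid\Theta,g_j,\cP')\le\beta\cdot o(\delta rd)=o(D),$$
uniformly in $j$. Therefore
\begin{equation}\label{replace}
\Inf(\Theta;g_{j+1}\mid g_j)\ge \Inf(X;g_{j+1}\mid g_j,\cP')-o(D).
\end{equation}

Let $\Pi$ be the spectral projection of $S$ corresponding to the eigenvalues $\ge\kappa$. By Lemma \ref{frame}, its rank $D'$ is at least $(1-2\eps)D\ge D/2$. Since $y_p=-2x_p\sign g_j(p)$, the vector
$$\widehat g=\Pi g_j+S^{-1}\Pi Z$$
is a function of $X$, $g_j$ and $\cP'$; here $S$ is inverted on the image of $\Pi$. By Lemma \ref{linear},
$$\E|\Pi g-\widehat g|^2=O(\delta^2D/\kappa^2K).$$
We choose $K$ so that this is at most $\delta^2D/\Lambda^2$. Since $\E|g-g_{j+1}|^2\le2\delta^2D/\Lambda^2$, we get
$$\E|\Pi g_{j+1}-\widehat g|^2\le6\delta^2D/\Lambda^2 .$$

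On the other hand, given $g_j$ and $\cP'$, the vector $\Pi g_{j+1}$ is an isotropic Gaussian vector in dimension $D'$. The variance of each coordinate is $1-\alpha_j^2/\alpha_{j+1}^2\ge\delta^2/2$. Among distributions with a given second moment, the Gaussian one has the largest differential entropy. Hence
$$\Inf(X;g_{j+1}\mid g_j,\cP')\ge\frac{D'}2\log\frac{D'\delta^2/2}{6\delta^2D/\Lambda^2}\ge D'(\log\Lambda-2).$$

Combining this with (\ref{chain}) and (\ref{replace}), we obtain
$$\liminf_{d\to\infty}\frac{\Ent(\Theta)}{D\log d}\ge(1-2\eps)^2\Bigl(1-\frac2{\log\Lambda}\Bigr).$$
Letting $\Lambda\to\infty$ and $\eps\to0$ gives (\ref{goal}), and Theorem \ref{main} follows. \qed

\end{document}
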